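\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[margin=28mm]{geometry}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\rmI}{\mathrm{I}}
\newcommand{\rmH}{\mathrm{H}}
\newcommand{\fka}{\mathfrak{a}}
\newcommand{\fkb}{\mathfrak{b}}
\newcommand{\fkc}{\mathfrak{c}}
\newcommand{\fkm}{\mathfrak{m}}
\newcommand{\fkn}{\mathfrak{n}}
\newcommand{\fkp}{\mathfrak{p}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\calJ}{\mathcal{J}}
\newcommand{\calO}{\mathcal{O}}
\DeclareMathOperator{\PF}{PF}
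\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Spec}{Spec}

\title[Gaps, linkage, and defining ideals]{Gaps, linkage, and determinantal defining ideals\\ of numerical semigroup rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Numerical semigroup rings defined by the maximal minors of a $2\times n$ matrix are characterized by a condition on gaps together with the licci property of an Artinian quotient. The conjecture of Cuong, Kien, Matsuoka, and Truong follows for nearly Gorenstein semigroups and for semigroups of multiplicity less than $4n$. The condition on gaps alone is shown to be insufficient.
\end{abstract}

\maketitle

\section{Introduction}\label{s1}

Herzog \cite{H} proved that the ring of a non-symmetric numerical semigroup with three generators is defined by the maximal minors of a $2\times3$ matrix. With more generators such a presentation is exceptional, and one would like to recognize it from the semigroup. Goto, Kien, Matsuoka, and Truong \cite{GKMT} did so for $2\times n$ matrices in which one row consists of the variables: such a presentation exists exactly when some pseudo-Frobenius number $\alpha$ has the property that $(n-1)\alpha$ is a gap. This article extends their theorem to arbitrary homogeneous $2\times n$ matrices.

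We fix the notation. Let $H=\langle a_1,\ldots,a_n\rangle$ be a numerical semigroup minimally generated by $n\ge3$ elements, and let $R=k[H]\subseteq k[t]$ be its ring over a field $k$, with graded maximal ideal $\fkm$. Let $S=k[x_1,\ldots,x_n]$ with $\deg x_i=a_i$, and let $I$ be the kernel of the map $\varphi:S\to R$, $x_i\mapsto t^{a_i}$. We write
$$\PF(H)=\{f\in\ZZ\setminus H\mid f+a_i\in H\text{ for all }i\}$$
for the set of pseudo-Frobenius numbers, whose cardinality is the type of $H$, and $\rmI_2(M)$ for the ideal of $2\times 2$ minors of a matrix $M$. The work \cite{GKMT} led to the following conjecture.

\begin{conj}[Cuong--Kien--Matsuoka--Truong, see {\cite[Conjecture 1.1]{KMO}}]\label{conj}
If $\PF(H)$ is an arithmetic progression of length $n-1$, then $I=\rmI_2(M)$ for a $2\times n$ matrix $M$ whose entries are powers of the variables.
\end{conj}

Write the progression as $h+\alpha,\ldots,h+(n-1)\alpha$ with $\alpha>0$. The conjecture is known for $h=0$ \cite{GKMT}, for maximal embedding dimension \cite{KM}, for stretched rings \cite{KMO}, and for multiplicity at most $2n-2$ \cite{T}. Murai and Takahashi \cite{MT} reduced it to numerical identities, and Kien \cite{K} proved it when $h$ has a unique factorization. Most recently, Kobayashi and Matsuoka \cite{KoM} proved it for Golod rings and for $n=4$.

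Our result uses two more notions. Let $\alpha>0$ be an integer with $\alpha\notin H$. For $r\ge1$ we consider the condition
\begin{equation}\tag{$\mathrm G_r$}
\text{if }z\in H\text{ and }z+\alpha\notin H,\text{ then }z+j\alpha\notin H\text{ for all }1\le j\le r.
\end{equation}
Put $s=t^\alpha$ and $J=\{g\in R\mid sg\in R\}$. We attach to $\alpha$ the three Artinian local rings
$$B_u=R_\fkm/uJR_\fkm\qquad(u=1,\ s,\ 1-s).$$
Write $B_u=Q/\fkb_u$, where $Q$ is the localization of $S$ at $S_+=(x_1,\ldots,x_n)$. We call $B_u$ \emph{licci} if $\fkb_u$ is in the linkage class of a complete intersection. This holds for complete intersections, for all $B_u$ of embedding dimension at most two, and for all Gorenstein $B_u$ of embedding dimension three.

\begin{thm}\label{main}
The following conditions are equivalent.
\begin{enumerate}[{\rm(1)}]
\item $I=\rmI_2(M)$ for a $2\times n$ matrix $M$ whose entries are homogeneous elements of $S_+$.
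\item After a permutation of $a_1,\ldots,a_n$, there are positive integers $\ell_i,m_i$ such that
$$I=\rmI_2\begin{pmatrix}x_1^{\ell_1}&x_2^{\ell_2}&\cdots&x_{n-1}^{\ell_{n-1}}&x_n^{\ell_n}\\ x_2^{m_2}&x_3^{m_3}&\cdots&x_n^{m_n}&x_1^{m_1}\end{pmatrix}.$$
\item There is a positive integer $\alpha\notin H$ such that $(\mathrm G_{n-1})$ holds and one of $B_1,B_s,B_{1-s}$ is licci.
\item $\PF(H)$ is an arithmetic progression of length $n-1$ and, for its common difference $\alpha>0$, one of $B_1,B_s,B_{1-s}$ is licci.
\end{enumerate}
For any $\alpha$ as in {\rm(3)}, the matrix in {\rm(2)} can be chosen so that the following hold, with indices taken modulo $n$.
\begin{enumerate}[{\rm(a)}]
\item $\ell_i=\min\{\ell>0\mid\ell a_i+\alpha\in H\}$ and $m_{i+1}a_{i+1}=\ell_ia_i+\alpha$.
\item $\PF(H)=\{h+\alpha,\ldots,h+(n-1)\alpha\}$, where $h=\sum_i(\ell_i-1)a_i$.
\item $B_1$, $B_s$, and $B_{1-s}$ are complete intersections.
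\end{enumerate}
\end{thm}

The equivalence of (1) and (2) is due to Kobayashi and Matsuoka \cite[Theorem 1.2]{KoM}. The new implication is (3) $\Rightarrow$ (2). If $\alpha\in\PF(H)$, then $B_1=k$ and $(\mathrm G_{n-1})$ says that $(n-1)\alpha\notin H$; this is the situation of \cite{GKMT}. Kien's theorem is the case of (4) in which $\fkb_1$ is generated by powers of the variables. In \cite[Theorem 3.4]{KoM} both $B_1$ and $B_s$ are required to be complete intersections.

The ring $B_{1-s}$ can often be controlled directly from $H$. An \emph{$\alpha$-string} is a maximal finite or infinite progression $z,z+\alpha,z+2\alpha,\ldots$ contained in $H$. Let $\nu$ be the number of $\alpha$-strings all of whose members are minimal generators of $H$. Recall that the residue $\res(H)$ is the colength in $R$ of the trace of the canonical module, and that $H$ is nearly Gorenstein if $\res(H)\le1$ \cite{HHS}.

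\begin{cor}\label{cor}
Conjecture \ref{conj} is true in each of the following cases.
\begin{enumerate}[{\rm(1)}]
\item $\nu\le3$, where $\alpha$ is the common difference of $\PF(H)$.
\item The multiplicity $\min_i a_i$ of $H$ is less than $4n$.
\item $\res(H)\le4$; in particular, $H$ is nearly Gorenstein.
\end{enumerate}
\end{cor}

It is natural to ask whether $(\mathrm G_{n-1})$ alone implies (2). This would be the direct generalization of \cite{GKMT}, and it would imply Conjecture \ref{conj}. The answer is no: no $(\mathrm G_r)$ with $r$ depending only on $n$ is sufficient.

\begin{thm}\label{counter}
There is an integer $n_0$ with the following property. For every $r\ge1$ there are a numerical semigroup $H$ with at most $n_0$ generators and a positive integer $\alpha\notin H$ such that $(\mathrm G_r)$ holds and $H$ has type at least $r$. In particular, the licci hypothesis cannot be removed from condition {\rm(3)} of Theorem \ref{main}.
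\end{thm}

Conjecture \ref{conj} itself is not settled here. It is equivalent to the assertion that the licci hypothesis can be removed from condition (4). The semigroups of Theorem \ref{counter} do not decide this, because their type exceeds $n-1$ when $r\ge n_0$.

The article is arranged as follows. Section \ref{s2} studies the rings $B_u$ when $\PF(H)$ is a progression. Section \ref{s3} contains the main tool, a theorem on linkage in the projective line over a regular local ring. Its model is the argument of Huneke and Ulrich \cite[Section 5]{HU} that certain inequalities between graded shifts persist under linkage. In Section \ref{s4} we realize the rings $B_u$ as fibers of one subscheme of that projective line. Theorem \ref{main} and Corollary \ref{cor} are proved in Section \ref{s5}. Section \ref{s6} contains examples and the proof of Theorem \ref{counter}.

\section{Pseudo-Frobenius numbers in arithmetic progression}\label{s2}

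We write $z\le_Hz'$ if $z'-z\in H$. For a positive integer $\alpha\notin H$ we put
$$D=\{z\in H\mid z+\alpha\notin H\}.$$
The ideal $J$ is spanned by the $t^z$ with $z\in H\setminus D$, so $\{t^z\}_{z\in D}$ is a basis of $B_1$. The $\alpha$-string of $0$ is $\{0\}$. The following lemma is essentially in \cite[Section 3]{K} and \cite[Sections 2 and 3]{KoM}, except for the ring $B_{1-s}$.

\begin{lem}\label{AP}
Suppose that $\PF(H)=\{h+\alpha,\ldots,h+r\alpha\}$ with $r\ge2$ and $\alpha>0$. Then $\alpha\notin H$, condition $(\mathrm G_r)$ holds, and $B_1,B_s,B_{1-s}$ are Gorenstein.
\end{lem}

\begin{proof}
As $h+\alpha\in\PF(H)$ and $h+2\alpha\notin H$, we have $\alpha\notin H$. Let $z\in D$. Every integer outside $H$ is $\le_H$ some pseudo-Frobenius number, so $z\le_Hh+(i-1)\alpha$ for some $1\le i\le r$. Then $h+(i-1)\alpha\in H$, which forces $i=1$. Thus $h-z\in H$, and $z+j\alpha\in H$ would give $h+j\alpha\in H$. This proves $(\mathrm G_r)$.

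Put $L=R+Rs$. By \cite{GW}, $K=L^{r-1}$ is a canonical fractional ideal of $R$. Hence $J=R:L=K:L^r$, and so $K:J=L^r$. After localization at $\fkm$, the canonical module of $B_u$ is
$$(K:uJ)/K\cong L^r/uL^{r-1}.$$
This module is generated by $s^r$ if $u=1$, and by $1$ if $u=s$ or $u=1-s$.
\end{proof}

\begin{lem}\label{strings}
Let $\alpha\notin H$ be a positive integer and let $e=\min_i a_i$.
\begin{enumerate}[{\rm(1)}]
\item The embedding dimension of $B_{1-s}$ is $\nu$.
\item If $(\mathrm G_{n-1})$ holds, then $e\ge n\nu$.
\item If $\PF(H)=\{h+\alpha,\ldots,h+(n-1)\alpha\}$ and $\nu\ge4$, then $\res(H)\ge5$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The cotangent space of $B_{1-s}$ is obtained from $\fkm/\fkm^2$ by identifying $t^z$ with $t^{z+\alpha}$ whenever $z,z+\alpha\in H$. An $\alpha$-string therefore contributes one basis vector if it consists of minimal generators, and nothing otherwise.

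(2) Let $\Omega=\bigcup_{j=0}^{n-1}(H+j\alpha)$. The set $\Omega\setminus(e+\Omega)$ has exactly $e$ elements. Let $A$ consist of $0$ and of one member of each string of minimal generators that does not contain $e$. Then $\sharp A\ge\nu$.

By $(\mathrm G_{n-1})$, two elements of $H$ that differ by $j\alpha$ with $|j|\le n-1$ lie in the same string. Hence the numbers $a+j\alpha$ with $a\in A$ and $0\le j\le n-1$ are distinct. If one of them belonged to $e+\Omega$, the string of $a$ would contain an element of $e+H$. This is impossible for $a=0$. For $a\ne0$ that element would be a minimal generator, hence equal to $e$, contrary to the choice of $A$. Thus $e\ge n\,\sharp A$.

(3) The trace is $K\cdot(R:K)$, where $K=\sum_{j=0}^{n-2}Rs^j$. It is generated by the $t^z$ for which $z$ lies in a string with at least $n-1$ members. Since $\nu\ge4$, every string of minimal generators has at most $n-3$ members. So $1$ and at least four of the $t^{a_i}$ lie outside this monomial ideal.
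\end{proof}

\section{Linkage on the projective line}\label{s3}

Let $(A,\fkn)$ be a regular local ring and $\fka$ a perfect ideal of height $g$. If $\underline c\subseteq\fka$ is a regular sequence of length $g$, then $\fka'=(\underline c):\fka$ is the unit ideal or is perfect of height $g$. Moreover $\fka=(\underline c):\fka'$ and $\fka'/(\underline c)\cong\Ext^g_A(A/\fka,A)$ \cite{PS}. When $\fka'\ne A$, it is called a link of $\fka$. Let $\lambda(\fka)$ be the least number of links leading from $\fka$ to a complete intersection, so that $\fka$ is licci exactly when $\lambda(\fka)<\infty$.

Let $\underline f$ be any column of generators of $\fka$, and let $Z$ be a matrix of indeterminates with $g$ rows. Put $A(Z)=A[Z]_{\fkn A[Z]}$. The ideal $(Z\underline f):\fka A(Z)$ is called a \emph{universal link} of $\fka$. The next lemma is due to Huneke and Ulrich \cite[Section 2]{HU}; we recall the proof.

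\begin{lem}\label{licci}
\begin{enumerate}[{\rm(1)}]
\item $\lambda(\fka A_\fkp)\le\lambda(\fka)$ for every prime $\fkp\supseteq\fka$.
\item Let $\underline v$ be part of a regular system of parameters of $A$ that is regular on $A/\fka$, and put $\overline A=A/(\underline v)$. Then $\lambda(\fka)\le\lambda(\fka\overline A)$.
\item If $0<\lambda(\fka)<\infty$, then every universal link $\fka'$ of $\fka$ is proper and $\lambda(\fka')<\lambda(\fka)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Localize a chain of links. If a member becomes the unit ideal, its predecessor becomes a complete intersection.

(2) Let $\underline c\subseteq\fka$ be $g$ elements that form a regular sequence on $\overline A$, and let $\fka'=(\underline c):\fka$. A free resolution of $A/\fka$ of length $g$ remains a resolution modulo $\underline v$. Hence $\Ext^g_A(A/\fka,A)$ and its map to $A/(\underline c)$ commute with reduction, and $\fka'\overline A=\underline c\overline A:\fka\overline A$. Since $A/\fka'$ is Cohen--Macaulay, $\underline v$ is regular on it. So chains of links lift from $\overline A$ to $A$. Also $\fka$ and $\fka\overline A$ have the same number of generators, which finishes the proof.

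(3) The ideal $\fka'$ is proper because $\fka$ needs more than $g$ generators. Choose a link $\fka_1=(C\underline f):\fka$ with $\lambda(\fka_1)=\lambda(\fka)-1$, where $C$ is a matrix over $A$. Put $A_1=A[Z]_{(\fkn,Z-C)}$. By the proof of (2), the entries of $Z-C$ are regular modulo $(Z\underline f):\fka A_1$, and this ideal reduces to $\fka_1$. Apply (2), and then apply (1) to the prime $\fkn A_1$.
\end{proof}

For the rest of this section $(Q,\fkn)$ is any regular local ring of dimension $n$, and $P=\mathbb P^1_Q$. Let $P_0$ be the closed fiber and $\eta$ its generic point. For a coherent sheaf $\calF$ on $P$ we put $\overline\calF=\calF/\fkn\calF$. We use the following standard facts. The functor $\rmH^1$ is right exact, so it commutes with base change; in particular, $\rmH^1(\calF)=0$ if and only if $\rmH^1(\overline\calF)=0$. This vanishing is equivalent to the global generation of $\calF(1)$, and it implies $\rmH^1(\calF(1))=0$.

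An ideal sheaf $\calI\subseteq\calO_P$ is \emph{perfect of codimension $n$} if all its proper stalks are perfect of height $n$. We then put $\omega_\calI=\mathcal{E}xt^n(\calO_P/\calI,\calO_P)$. Suppose that $\fkc\subseteq\calI$ is generated by $n$ sections of $\calO_P(c_1),\ldots,\calO_P(c_n)$ which form a regular sequence wherever they all vanish. Put $c=\sum c_i$ and $\calI'=\fkc:\calI$. The Koszul complex gives $\omega_\fkc\cong(\calO_P/\fkc)(c)$. Therefore $\calI'$ is perfect of codimension $n$, and
\begin{equation}\label{link}
\calI'/\fkc\cong\omega_\calI(-c),\qquad\calI/\fkc\cong\omega_{\calI'}(-c).
\end{equation}

\begin{prop}\label{key}
Let $\calI\subseteq\fkn\calO_P$ be perfect of codimension $n$. Assume that
$$\rmH^1(\calI)=0,\qquad\rmH^1(\omega_\calI(-n-1))=0,$$
and that $\calI_\eta$ is licci. Then $\rmH^0(\overline\calI)=0$, and the subscheme defined by $\calI$ is Gorenstein.
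\end{prop}

\begin{proof}
We construct ideal sheaves $\calI_0=\calI,\calI_1,\ldots$, and write $\omega_i=\omega_{\calI_i}$. Suppose that $\calI_i$ has been constructed, is contained in $\fkn\calO_P$, and satisfies
\begin{equation}\label{van}
\rmH^1(\calI_i)=0,\qquad\rmH^1(\omega_i(-n))=0,
\end{equation}
as is the case for $i=0$. If $(\calI_i)_\eta$ is a complete intersection, we stop.

Otherwise choose a column $\underline f$ of global sections generating $\calI_i(1)$. For $i>0$, let it begin with the $n$ generators of the sheaf $\fkc_{i-1}$ used in the previous step. Take a new matrix of indeterminates $Z$ with $n$ rows and replace $Q$ by $Q(Z)$. This flat base change does not affect the hypotheses, the conclusions, or the dimensions of cohomology groups on $P_0$. Let $\fkc_i$ be generated by the $n$ sections $Z\underline f$. They form a regular sequence wherever they vanish, being generic combinations of generators of an ideal of grade at least $n$ \cite{Ho}. Put $\calI_{i+1}=\fkc_i:\calI_i$. By \eqref{link} there are exact sequences
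\begin{gather}
\calO_P(-1)^n\to\calI_{i+1}\to\omega_i(-n)\to0,\label{seq1}\\
\calO_P(-1)^n\to\calI_i\to\omega_{i+1}(-n)\to0.\label{seq2}
\end{gather}
Hence \eqref{van} holds for $i+1$. The stalk $(\calI_{i+1})_\eta$ is a universal link of $(\calI_i)_\eta$. By Lemma \ref{licci}(3) it is proper, so $\calI_{i+1}\subseteq\fkn\calO_P$, and the process stops at some $\calI_d$.

\begin{claim}\label{c1}
$\rmH^1(\omega_i(-n-1))=0$ for every even $i\le d$.
\end{claim}

Assume this for $i$, and let $i+2\le d$. Let $\kappa$ be the residue field over which $\overline{\calI_{i+1}}$ is defined, and let $Z$ be the matrix used to define $\fkc_{i+1}$. On $\mathbb P^1_{\kappa[Z]}$, let $\calF$ be the cokernel of the map $\calO(-1)^n\to\overline{\calI_{i+1}}\otimes_\kappa\kappa[Z]$ given by $Z\underline f$. Over the generic point of $\Spec\kappa[Z]$, this sheaf is $\overline{\omega_{i+2}}(-n)$ by \eqref{seq2}. Over the point $Z=(\mathrm{Id}\ \,0)$, it is $\overline{\omega_i}(-n)$ by \eqref{seq1} and the choice of $\underline f$. So the finitely generated $\kappa[Z]$-module $\rmH^1(\calF(-1))$ has a zero fiber, and its generic fiber vanishes too. This proves Claim \ref{c1}.

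Now put $p_i=\dim\rmH^0(\overline{\calI_i})$ and $q_i=\dim\rmH^0(\overline{\omega_i}(-n))$.

\begin{claim}\label{c2}
$p_{i+1}\ge q_i$ and $q_{i+1}=p_i$ for all $i<d$.
\end{claim}

Restrict \eqref{seq1} and \eqref{seq2} to $P_0$. Every quotient of $\calO_{P_0}(-1)^n$ has vanishing $\rmH^1$, which gives the inequality. The sheaf $\overline{\calI_i}$ has rank at least $n$, so the generic map $\calO_{P_0}(-1)^n\to\overline{\calI_i}$ is injective. This gives the equality.

\begin{claim}\label{c3}
$p_d+q_d=1$.
\end{claim}

If $d$ is even, let $\fkc$ be generated by $n$ generic sections of $\calI_d(1)$, formed as above, and put $c=n$.

If $d$ is odd, then $\omega_{d-1}(-n)$ is globally generated by Claim \ref{c1}, and it is nonzero at $\eta$. Its sections lift to $\calI_d$ by \eqref{seq1}. Hence there is $b\in\rmH^0(\calI_d)\subseteq Q$ which is a minimal generator of $(\calI_d)_\eta$. In this case let $\fkc$ be generated by $b$ and $n-1$ generic sections of $\calI_d(1)$, and put $c=n-1$. These sections form a regular sequence by \cite{Ho}, applied modulo $b$.

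In both cases $\fkc_\eta=(\calI_d)_\eta$. Also $\rmH^1(\omega_d(-c-1))=0$, by Claim \ref{c1} or by \eqref{van}. The ideal $\calJ=\fkc:\calI_d$ is the unit ideal at $\eta$, so its image in $\calO_{P_0}$ is isomorphic to $\calO_{P_0}(-\delta)$ with $\delta\ge0$. As $\fkc\subseteq\fkn\calO_P$, this image is a quotient of $\calJ/\fkc\cong\omega_d(-c)$. Therefore $\rmH^1(\calO_{P_0}(-\delta-1))=0$, that is, $\delta=0$. Every closed point of $P$ lies on $P_0$, so $\calJ=\calO_P$ and $\calI_d=\fkc$.

Consequently $\overline{\omega_d}\cong\calO_{P_0}(c)$. The sheaf $\overline{\calI_d}$ has rank $n$, so it is $\calO_{P_0}(-1)^n$ for even $d$, and $\calO_{P_0}\oplus\calO_{P_0}(-1)^{n-1}$ for odd $d$. Thus $(p_d,q_d)$ is $(0,1)$ or $(1,0)$, which proves Claim \ref{c3}.

By Claims \ref{c2} and \ref{c3}, $p_0+q_0\le1$. The sheaf $\overline{\omega_0}(-n)$ is nonzero and globally generated, so $q_0=1$ and $p_0=0$. In particular $\omega_0$ is locally cyclic, which is the Gorenstein property.
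\end{proof}

\section{The symmetric algebra of $R+Rt^\alpha$}\label{s4}

We return to the notation of Section \ref{s1} and fix a positive integer $\alpha\notin H$. The symmetric algebra of the $R$-module $R+Rs$ is
$$\calA=R[y_0,y_1]/(gy_1-(sg)y_0\mid g\in J).$$
Let $X=\Proj(\calA\otimes_SQ)\subseteq P=\mathbb P^1_Q$, and let $\calI$ be its ideal sheaf. Since $J$ and $sJ$ lie in $\fkm$, we have $\calI\subseteq\fkn\calO_P$.

\begin{prop}\label{sym}
\begin{enumerate}[{\rm(1)}]
\item $\calI$ is perfect of codimension $n$, and $\rmH^1(\calI)=0$.
\item Let $p$ be one of the points $(0:1)$, $(1:0)$, $(1:1)$ of $P_0$, and let $u$ be $1$, $s$, $1-s$, respectively. The linear form $v$ defining $p$ is regular on $\calO_{X,p}$, and $\calO_{X,p}/(v)=B_u$. In particular $\overline\calI\otimes k(p)\cong\fkb_u/\fkn\fkb_u$.
\item If $(\mathrm G_{n-1})$ holds, then $\rmH^1(\omega_\calI(-n-1))=0$.
\end{enumerate}
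\end{prop}

\begin{proof}
Grade $\calA$ by $\deg t^z=(z,0)$, $\deg y_0=(0,1)$, and $\deg y_1=(\alpha,1)$. Fix $z\in\ZZ$. By a \emph{block} we mean a maximal set of consecutive integers $j$ with $z-j\alpha\in H$. For an interval $T\subseteq\ZZ$, let $V(T)$ be the vector space whose basis is the set of blocks meeting $T$.

The monomials of degree $(z,i)$ are the $t^{z-j\alpha}y_0^{i-j}y_1^j$, and the relations of $\calA$ identify those with consecutive $j$. Hence, for $i\ge0$, the degree $(z,i)$ part of
\begin{equation}\label{cech}
0\to\calA\to\calA_{y_0}\oplus\calA_{y_1}\to\calA_{y_0y_1}\to0
\end{equation}
is
$$0\to V([0,i])\to V([0,\infty))\oplus V((-\infty,i])\to V(\ZZ)\to0.$$
This sequence is exact, as one sees for each block separately.

It also follows that $y_0$ and $y_1$ are regular on $\calA$. The terms of a nonzero form in $k[y_0,y_1]$ have distinct degrees, so every such form is regular on $\calA$ as well. Thus $\calO_{X,p}$ has positive depth at each closed point $p$.

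The components of $X$ are $P_0$ and $\Spec R_\fkm[s]$, and both have dimension one. Since $\dim\calO_{P,p}=n+1$, the sheaf $\calI$ is perfect of codimension $n$. It is generated by sections of degree at most one in $y_0,y_1$, so $\rmH^1(\calI)=0$. This proves (1). Substituting the coordinates of $p$ for $y_0,y_1$ in the relations of $\calA$ gives (2).

For (3), let $W$ be the component of $\calA$ of degree $n-1$ in $y_0,y_1$. By $(\mathrm G_{n-1})$, at most one block meets $[0,n-1]$. Hence the map $W\to k[t]$ given by $y_0\mapsto1$, $y_1\mapsto s$ is injective, and $W\otimes_SQ$ has positive depth. By \eqref{cech}, $\mathbf R\Gamma(\calO_X(n-1))=W\otimes_SQ$. Duality on the projective line \cite[III, Theorem 5.1]{RD} states that
$$\mathbf R\Gamma\bigl(\mathbf R\mathcal{H}om(\calF,\calO_P(-2))\bigr)[1]\cong\mathbf R\!\Hom_Q(\mathbf R\Gamma(\calF),Q).$$
Taking $\calF=\calO_X(n-1)$ and cohomology in degree $n$, we obtain
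$$\rmH^1(\omega_\calI(-n-1))\cong\Ext^n_Q(W\otimes_SQ,Q)=0.\qedhere$$
\end{proof}

\section{Proof of Theorem \ref{main}}\label{s5}

We use the following consequence of the Eagon--Northcott resolution \cite[Theorem 3]{KM}. If $I$ has the form in Theorem \ref{main}(2), then $\beta=m_{i+1}a_{i+1}-\ell_ia_i$ is independent of $i$, and
\begin{equation}\label{EN}
\PF(H)=\{h+\beta,\ldots,h+(n-1)\beta\},\qquad h=\textstyle\sum_i(\ell_i-1)a_i.
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}]
(1) $\Leftrightarrow$ (2) is \cite[Theorem 1.2]{KoM}, and (4) $\Rightarrow$ (3) follows from Lemma \ref{AP}.

(2) $\Rightarrow$ (4). After interchanging the rows and reversing the order of the generators if necessary, we may assume that $\beta>0$ in \eqref{EN}. Take $\alpha=\beta$. Then $x_i^{\ell_i}\in\fkb_1$ for all $i$. On the other hand $\prod_ix_i^{\ell_i-1}\notin\fkb_1$, because $h+\alpha\notin H$. This monomial generates the socle of $Q/(x_1^{\ell_1},\ldots,x_n^{\ell_n})$, so $\fkb_1=(x_1^{\ell_1},\ldots,x_n^{\ell_n})$ is a complete intersection.

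(3) $\Rightarrow$ (2) and (a), (b), (c). Let $X$ and $\calI$ be as in Section \ref{s4}. Some $\fkb_u$ is licci, so $\calI_\eta$ is licci by Proposition \ref{sym}(2) and Lemma \ref{licci}(1), (2). Propositions \ref{sym} and \ref{key} now show that $X$ is Gorenstein and that $\rmH^0(\overline\calI)=\rmH^1(\overline\calI)=0$. The vanishing means that
\begin{equation}\label{pure}
\overline\calI\cong\calO_{P_0}(-1)^m\quad\text{for some }m.
\end{equation}
The ring $B_1$ is Gorenstein by Proposition \ref{sym}(2). Hence $D$ has a unique maximal element $h$ with respect to $\le_H$, and $D=\{z\in H\mid z\le_Hh\}$.

\begin{claim}\label{c4}
The element $h$ has a unique factorization in $H$.
\end{claim}

Otherwise, let $z$ be the smallest element of $D$ with two factorizations, and let $b\in I$ be the corresponding nonzero binomial. For each $i$, the integer $z-a_i$ is either outside $H$ or is an element of $D$ with a unique factorization. So the graded ideal $\varphi^{-1}(J)$ vanishes in degree $z-a_i$. It follows that $b\notin\fkn\fkb_1$. Thus $b$ defines a global section of $\overline\calI$ which is nonzero at $(0:1)$, contrary to \eqref{pure}. This proves Claim \ref{c4}.

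Write $h=\sum_i(\ell_i-1)a_i$. Then $(\ell_i-1)a_i\in D$, whereas $\ell_ia_i\notin D$ by Claim \ref{c4}. This gives the formula for $\ell_i$ in (a). As in the proof of (2) $\Rightarrow$ (4), we get $\fkb_1=(x_1^{\ell_1},\ldots,x_n^{\ell_n})$. Hence $m=n$ in \eqref{pure}, and (c) follows from Proposition \ref{sym}(2).

The next step is Kien's cycle argument \cite[Theorem 3.7]{K}. Draw an arrow $i\to j$ whenever $\ell_ia_i+\alpha-a_j\in H$. Every vertex has an outgoing arrow. Adding these elements of $H$ along a cycle of length $c$ shows that $h+c\alpha\in H$. As $h\in D$, condition $(\mathrm G_{n-1})$ forces $c=n$. So the graph contains an $n$-cycle, and it has no other arrow, since one would create a shorter cycle. After a permutation of the generators, $\ell_ia_i+\alpha=m_{i+1}a_{i+1}$ for positive integers $m_i$.

Let $M$ be the matrix in (2) with these exponents. Then $\rmI_2(M)\subseteq I$. The sections
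$$g_i=x_i^{\ell_i}y_1-x_{i+1}^{m_{i+1}}y_0\in\rmH^0(\calI(1))$$
define a map $\calO_{P_0}(-1)^n\to\overline\calI\cong\calO_{P_0}(-1)^n$. This map is given by a constant matrix, and it is bijective at $(0:1)$. By Nakayama's lemma, $g_1,\ldots,g_n$ generate $\calI(1)$.

Let $\fkp\ne\fkn$ be a prime of $Q$, and choose $x_i\notin\fkp$. Pull back along the section $(y_0:y_1)=(x_i^{\ell_i}:x_{i+1}^{m_{i+1}})$ of $P$ over $\Spec Q_\fkp$. The $g_j$ become $2\times2$ minors of $M$ or zero, so the inclusion $I\calO_P\subseteq\calI$ yields $IQ_\fkp\subseteq\rmI_2(M)Q_\fkp$. Thus $IQ/\rmI_2(M)Q$ has finite length. In particular $\rmI_2(M)Q$ has height $n-1$, so it is perfect \cite{EN} and $Q/\rmI_2(M)Q$ has depth one. Therefore $IQ=\rmI_2(M)Q$. Both ideals are graded, so $I=\rmI_2(M)$. Finally, (b) follows from \eqref{EN}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Suppose that $\PF(H)$ is a progression of length $n-1$ with common difference $\alpha$. By Lemmas \ref{AP} and \ref{strings}, in all three cases $B_{1-s}$ is Gorenstein of embedding dimension $\nu\le3$. The ideal $\fkb_{1-s}$ contains $n-\nu$ members of a regular system of parameters. Modulo them it is a Gorenstein ideal of height at most three. Such an ideal is a complete intersection in height at most two, and it is licci in height three \cite{W}. Adjoining the $n-\nu$ parameters to each linking sequence shows that $\fkb_{1-s}$ is licci. Now apply Theorem \ref{main}.
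\end{proof}

The theorem also bounds the length of the progression. Suppose that $\PF(H)$ is a progression of length $r\ge2$ and that some $B_u$ is licci, for instance that $\nu\le3$. Then $r\le n-1$. Indeed, if $r\ge n-1$, then condition (3) holds by Lemma \ref{AP}, and (b) gives $r=n-1$.

\section{Examples}\label{s6}

The first example illustrates Theorem \ref{main}. The second shows that $(\mathrm G_{n-1})$ cannot be weakened to $(\mathrm G_{n-2})$ for any $n\ge4$.

\begin{ex}
Let $H=\langle12,14,15,17\rangle$, a semigroup considered in \cite{KoM}. Then $\PF(H)=\{33,35,37\}$ and $\alpha=2$. The strings of minimal generators are $\{12,14\}$ and $\{15,17\}$, so $\nu=2$. Theorem \ref{main} gives
$$I=\rmI_2\begin{pmatrix}x_1&x_2^2&x_3&x_4^2\\x_2&x_3^2&x_4&x_1^3\end{pmatrix}.$$
\end{ex}

\begin{ex}
Let $c\ge3$ and $H=\langle2c,3c,5c+1,5c+2,\ldots,6c-1\rangle$, so that $n=c+1$. The elements of $H$ are $0,2c,3c,4c$, the integers from $5c$ to $6c$, and all integers from $7c$ on. Hence $\PF(H)=\{6c+1,\ldots,7c-1\}$, and $(\mathrm G_{n-2})$ holds for $\alpha=1$. The ring $B_1\cong k[x,y]/(x^3-y^2,xy)$ is a complete intersection. However, $H$ has type $n-2$, so it does not satisfy the conditions of Theorem \ref{main}.
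\end{ex}

The semigroups of Theorem \ref{counter} are projections of one fixed affine semigroup of rank five. They are built from a truncated tetrahedron. Call $\varepsilon\in\{\pm1\}^3$ \emph{even} if $\varepsilon_1\varepsilon_2\varepsilon_3=1$, and \emph{odd} otherwise. Put $w=(\frac12,\frac12,\frac12)$ and
$$\Pi=\{u\in\RR^3\mid\varepsilon\cdot u\le\tfrac74\text{ for all even }\varepsilon,\ \ \varepsilon\cdot u\le\tfrac54\text{ for all odd }\varepsilon\}.$$

\begin{lem}\label{poly}
\begin{enumerate}[{\rm(1)}]
\item If $\rho\ge0$ and two points of $\rho\Pi$ differ by an element of $w+\ZZ^3$, then $\rho\ge\frac12$.
\item There is $0<\theta<1$ such that $\theta\Pi+\ZZ^3=\RR^3$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The vectors $\varepsilon$ and $-\varepsilon$ have opposite parity. Hence $\|u-u'\|_1\le3\rho$ for all $u,u'\in\rho\Pi$. Every element of $w+\ZZ^3$ has $1$-norm at least $\frac32$.

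(2) By compactness, it suffices to show that each $u\in[-\frac12,\frac12]^3$ is congruent modulo $\ZZ^3$ to an interior point of $\Pi$. This is clear if $\|u\|_1<\frac54$. Otherwise $u\equiv w+v$ with $\|v\|_1\le\frac14$. The four even vectors have sum zero, so $\varepsilon\cdot v\le0$ for some even $\varepsilon$. The point $u'=\frac12\varepsilon+v$ is congruent to $u$. It satisfies $\varepsilon\cdot u'\le\frac32$, and $\varepsilon'\cdot u'\le\frac34$ for all $\varepsilon'\ne\varepsilon$. So it is an interior point.
\end{proof}

\begin{proof}[Proof of Theorem \ref{counter}]
Fix a rational number $\gamma$ with $2<\gamma<2/\theta$, and consider the rational cone
$$C=\{(u,\rho,\tau)\in\RR^3\times\RR\times\RR\mid\rho\ge0,\ u\in\rho\Pi,\ 0\le\tau\le\gamma\rho\}.$$
Let $n_0$ be the number of minimal generators of the monoid $C\cap\ZZ^5$. For a large even integer $N$, put $\alpha_N=4N^3-2N^2+N+1$ and
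$$f_N(u,\rho,\tau)=-8N^3u_1+4N^2u_2-2Nu_3+16N^4\rho+\alpha_N\tau.$$
Since $\gcd(2N,\alpha_N)=1$, the map $f_N:\ZZ^5\to\ZZ$ is surjective. Its kernel has the basis
$$(2N,0,0,1,0),\quad(1,2N,0,0,0),\quad(0,1,2N,0,0),\quad(N,N,N+1,0,2N).$$
Indeed, these vectors lie in the kernel. The quotient of $\ZZ^5$ by the first three is free on the third and fifth unit vectors, and the fourth vector maps to the primitive vector $(\alpha_N,2N)$.

As $N\to\infty$, the functional $f_N/(16N^4)$ tends to $\rho$. So for large $N$ it is at least $\rho/2$ on $C$. Consequently $H_N=f_N(C\cap\ZZ^5)$ is a numerical semigroup with at most $n_0$ generators. Its nonzero elements are at least $8N^4$, so $\alpha_N\notin H_N$.

\begin{claim}\label{c5}
For each $r$, the pair $(H_N,\alpha_N)$ satisfies $(\mathrm G_r)$ for all large even $N$.
\end{claim}

Put $\Lambda_N=\frac1{2N}\Ker f_N$. The basis above, divided by $2N$, converges to a basis of
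$$\Lambda=\{(v,0,m)\mid m\in\ZZ,\ v\in mw+\ZZ^3\}.$$
The set $U_N=\Lambda_N+C$ is closed, being a locally finite union of translates of $C$. For $p\in\ZZ^5$, we have $f_N(p)\in H_N$ if and only if $p/(2N)\in U_N$.

Suppose that $(\mathrm G_r)$ fails for infinitely many $N$. For each such $N$ there is an open segment parallel to the $\tau$-axis, of length at most $r/(2N)$, which is disjoint from $U_N$ and has both endpoints in $U_N$. After translation by $\Lambda_N$, its lower endpoint is some $p_N\in C$. Its upper endpoint is $\xi_N+p_N'$ with $\xi_N\in\Lambda_N$ and $p_N'\in C$. Since the segment misses $U_N$, the point $p_N$ lies on the facet $\tau=\gamma\rho$, and $p_N'$ lies on the facet $\tau=0$.

The cone $C$ contains arbitrarily large balls, and the lattices $\Lambda_N$ have uniformly bounded fundamental domains. So there is a constant $c$, independent of $N$, such that $U_N$ contains the half-space $f_N/(16N^4)\ge c$. It follows that $p_N$, $p_N'$, and $\xi_N$ are bounded. Passing to a subsequence, we may assume that $p_N$ and $p_N'$ converge and that $\xi_N$ has fixed coordinates in the chosen basis of $\Lambda_N$. In the limit we obtain
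$$p=(u,\rho,\gamma\rho)=(v,0,m)+(u',\rho,0),\qquad u,u'\in\rho\Pi,\quad(v,0,m)\in\Lambda.$$
Thus $m=\gamma\rho\ge0$. We rule out each value of $m$.
\begin{itemize}
\item If $m=0$, then $\rho=0$ and $v=0$, so $\xi_N=0$. Both endpoints then lie in the convex set $C$, a contradiction.
\item If $m=1$, then $\rho\ge\frac12$ by Lemma \ref{poly}(1), so $\gamma\rho>1$, a contradiction.
\item If $m\ge2$, then $\rho>\theta$. By Lemma \ref{poly}(2) there is $\zeta=(v',0,m-1)\in\Lambda$ with $u-v'\in\theta\Pi$. Then $p-\zeta=(u-v',\rho,1)$ is an interior point of $C$. For large $N$ the whole segment lies in $\zeta_N+C$, where $\zeta_N\in\Lambda_N$ has the same coordinates as $\zeta$. This is again a contradiction.
\end{itemize}
This proves Claim \ref{c5}.

Now let $H=H_N$ and $\alpha=\alpha_N$ satisfy $(\mathrm G_r)$. Let $z$ be the largest element of $D$, and let $j$ be the least positive integer with $z+j\alpha\in H$. Then $j>r$. For $0\ne a\in H$, the element $z+a$ and all larger elements of $H$ lie outside $D$. Hence $z+a+i\alpha\in H$ for all $i\ge0$. Therefore $z+\alpha,\ldots,z+r\alpha\in\PF(H)$, and $H$ has type at least $r$.

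Finally, take $r\ge n_0$. The embedding dimension $n$ of $H$ is at least three, because $H$ is not symmetric. Condition $(\mathrm G_{n-1})$ holds and the type exceeds $n-1$. By \eqref{EN}, condition (2) of Theorem \ref{main} fails.
\end{proof}

\begin{thebibliography}{GKMT}

\bibitem[EN]{EN} J. A. Eagon and D. G. Northcott, \emph{Ideals defined by matrices and a certain complex associated with them}, Proc. Roy. Soc. London Ser. A \textbf{269} (1962), 188--204.

\bibitem[GKMT]{GKMT} S. Goto, D. V. Kien, N. Matsuoka, and H. L. Truong, \emph{Pseudo-Frobenius numbers versus defining ideals in numerical semigroup rings}, J. Algebra \textbf{508} (2018), 1--15.

\bibitem[GW]{GW} S. Goto and K. Watanabe, \emph{On graded rings, I}, J. Math. Soc. Japan \textbf{30} (1978), 179--213.

\bibitem[Ha]{RD} R. Hartshorne, \emph{Residues and Duality}, Lecture Notes in Math. \textbf{20}, Springer, 1966.

\bibitem[He]{H} J. Herzog, \emph{Generators and relations of abelian semigroups and semigroup rings}, Manuscripta Math. \textbf{3} (1970), 175--193.

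\bibitem[HHS]{HHS} J. Herzog, T. Hibi, and D. I. Stamate, \emph{Canonical trace ideal and residue for numerical semigroup rings}, Semigroup Forum \textbf{103} (2021), 550--566.

\bibitem[Ho]{Ho} M. Hochster, \emph{Properties of Noetherian rings stable under general grade reduction}, Arch. Math. \textbf{24} (1973), 393--396.

\bibitem[HU]{HU} C. Huneke and B. Ulrich, \emph{The structure of linkage}, Ann. of Math. \textbf{126} (1987), 277--334.

\bibitem[K]{K} D. V. Kien, \emph{Arithmetic pseudo-Frobenius numbers and determinantal numerical semigroup rings}, arXiv:2609.39218.

\bibitem[KM]{KM} D. V. Kien and N. Matsuoka, \emph{Numerical semigroup rings of maximal embedding dimension with determinantal defining ideals}, in: Numerical Semigroups, Springer INdAM Ser. \textbf{40} (2020), 185--196.

\bibitem[KMO]{KMO} D. V. Kien, N. Matsuoka, and T. Ozaki, \emph{Pseudo-Frobenius numbers and defining ideals in stretched numerical semigroup rings}, arXiv:2501.06415.

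\bibitem[KoM]{KoM} T. Kobayashi and N. Matsuoka, \emph{Arithmetic pseudo-Frobenius numbers and Koszul homology in numerical semigroup rings}, arXiv:2611.39469.

\bibitem[MT]{MT} S. Murai and K. Takahashi, \emph{A criterion for determinantal presentations of numerical semigroup rings}, arXiv:2609.18136.

\bibitem[PS]{PS} C. Peskine and L. Szpiro, \emph{Liaison des vari\'et\'es alg\'ebriques, I}, Invent. Math. \textbf{26} (1974), 271--302.

\bibitem[T]{T} K. Takahashi, \emph{Defining ideals of some numerical semigroup rings with arithmetic pseudo-Frobenius numbers}, arXiv:2512.14025.

\bibitem[W]{W} J. Watanabe, \emph{A note on Gorenstein rings of embedding codimension three}, Nagoya Math. J. \textbf{50} (1973), 227--232.

\end{thebibliography}

\end{document}
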